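\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Exact minimax regret in linear bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the minimax regret of the stochastic linear bandit on the Euclidean unit ball of $\R^d$, with Gaussian noise, up to a factor that tends to 1 as $d\to\infty$. For noise level $\sigma$ and horizon $T$, it equals $\sigma d\sqrt T$ times an explicit function of the signal strength. In the standard setting, where $\sigma=1$, the parameter has norm at most 1 and $T/d^2\to\infty$, the minimax regret is $(c_*+o(1))\,d\sqrt T$ with $c_*\approx1.0935$. The result follows from nonasymptotic upper and lower bounds. For a general action set with a locally smooth support function, we show that the local minimax constant is the value of an optimal design problem, up to a relative error that vanishes as this value grows. We also construct a policy that attains the exact constant on the ball without knowing the norm of the parameter.
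\end{abstract}

\section{Introduction}

The linear bandit is a basic model of sequential decision making with a large set of actions. Its regret has been studied in many papers; see, for example, \cite{DHK,RT,APS} and the book \cite{LS}. The order of the minimax regret is by now known in the main cases. Much less is known about constants, although policies with the same rate can explore in very different ways.

We consider the model
\begin{equation}\label{model}
Y_t=\ip{A_t}{\theta}+\sigma\xi_t,\qquad t=1,\dots,T,
\end{equation}
where $\theta\in\R^d$ is unknown, $d\ge2$, and the $\xi_t$ are independent standard Gaussian variables. The horizon $T$ and the noise level $\sigma>0$ are known. A \emph{policy} $\pi$ chooses the action $A_t$ from a compact set $\cA\subset\R^d$, using the past observations and possibly an independent source of randomness. Its \emph{regret} is
\[
R_T(\pi,\theta)=\E_\theta\sum_{t=1}^T\Big(\max_{a\in\cA}\ip a\theta-\ip{A_t}\theta\Big).
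\]
Except in Section~\ref{sec:general}, $\cA$ is the unit ball of the Euclidean norm $|\cdot|$. Our main object is the minimax regret
\begin{equation}\label{minimax}
\cR_T(B)=\inf_\pi\sup_{|\theta|\le B}R_T(\pi,\theta).
\end{equation}

Regret bounds of order $d\sqrt T$, up to logarithmic factors, go back to \cite{DHK,RT}; see also \cite{APS}. Rusmevichientong and Tsitsiklis \cite{RT} proved a lower bound of order $d\sqrt T$ for the ball by means of a Gaussian prior. The version in \cite[Theorem 24.2]{LS} has the constant $1/(16\sqrt3)$. The most complete result is due to Zhang, Hadiji and Combes \cite{ZHC}. For parameters of norm $B$, they obtain the lower bound $\min\{\sigma(d-2)\sqrt T/16,\,BT/4\}$, and they construct a policy with regret $O(\sigma d\sqrt T+dB)$ that does not use $B$. Thus, \eqref{minimax} is known up to a constant factor. Exact Bayes regret curves were recently obtained in \cite{SZB} for a different model, with a fixed number of random candidate actions per round and $T$ proportional to $d$. We are not aware of an earlier determination of the leading constant in \eqref{minimax}.

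In this paper, we find this constant in high dimension. It depends on the normalized signal strength
\[
r(B)=\frac{B\sqrt T}{\sigma d}.
\]
We prove that, if $d\to\infty$ and $B=o(\sigma\sqrt T)$, then
\[
\cR_T(B)=(1+o(1))\,\sigma d\sqrt T\max_{0<\rho\le r(B)}\Psi(\rho),
\]
where $\Psi$ is the function defined in \eqref{Psi} below. This function is not monotone. It grows like $\rho$ near zero, attains a maximum $c_*\approx1.0935$, and tends to 1 at infinity.

The difficulty in the lower bound is that a greedy action also carries information, and that the greedy direction changes with time. We deal with it by disclosing, at $o(d)$ fixed times, the exact component of $\theta$ along the current posterior mean. The posterior mean is a martingale, so it stays close to the span of the disclosed directions. Any further information must then be paid for by deviating from the greedy action. This reduces the Bayes problem to a deterministic control problem in one variable, which we solve in closed form.

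Section~\ref{sec:nonasymp} contains the nonasymptotic bounds. In Section~\ref{sec:general}, we apply the same argument to general action sets. The exact asymptotics of \eqref{minimax} are given in Section~\ref{sec:asymp}, and Section~\ref{sec:adapt} deals with adaptation to the norm of $\theta$. The longer proofs are collected in the Appendix. The letter $C$ denotes absolute positive constants that may change from line to line.

\section{Nonasymptotic minimax policies}\label{sec:nonasymp}

For $z>0$, set
\[
\gamma(z)=\frac z{\sqrt{1+z^2}},\qquad
g(z)=\frac12\Big(z^2-1+\frac{1+z^2}{z}\arctan z\Big),
\]
and let $\gamma(0)=g(0)=0$. For $r>0$, define
\begin{equation}\label{Psi}
\Psi(r)=\min_{z\ge0}\Big\{r\big(1-\gamma(z)\big)+\frac{\gamma(z)g(z)}r\Big\}.
\end{equation}
It is clear from the definition that
\begin{equation}\label{scaling}
\Psi(\lambda r)\le\max(\lambda,1/\lambda)\,\Psi(r)\qquad\text{for all }\lambda>0.
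\end{equation}
In particular, $\Psi$ is continuous.

The function $\Psi$ is the value of a control problem. A \emph{control} is a measurable function $e:[0,r^2]\to[0,1]$, and its \emph{cost} is
\[
J(e)=\int_0^{r^2}\Big(1-\sqrt{(1-e(u))\,q(x(u))}\Big)\,du,
\qquad x(u)=\int_0^ue,\qquad q(x)=\frac x{1+x}.
\]
Here, $e$ represents the squared norm of the exploratory part of an action, $x$ the accumulated signal-to-noise ratio, and $\sqrt{q(x)}$ the cosine of the angle between $\theta$ and its estimator.

\begin{lemma}\label{lem:control}
For any $r>0$, we have $\min_eJ(e)=r\Psi(r)$. The minimum in \eqref{Psi} is attained at the unique positive solution of
\begin{equation}\label{zr}
r^2=z^4+2z^2+\tfrac12z(1+z^2)\arctan z .
\end{equation}
With this $z$, an optimal control is the nonincreasing function $e_r$ given by
\begin{equation}\label{optcontrol}
e_r(u)=\frac{2\kappa(x(u))}{1+\kappa(x(u))},\qquad
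\kappa(x)=\sqrt{\frac{(z^2-x)_+}{z^2(1+x)}} .
\end{equation}
Moreover, $\Psi(r)\to1$ as $r\to\infty$, and
\begin{equation}\label{Psibounds}
\max\Big\{r(1-r),\ \frac r{2(1+r)}\Big\}\le\Psi(r)\le r .
\end{equation}
\end{lemma}
This lemma is proved in the Appendix.

We now define a policy $\pi_b$, where $b>0$ is a guess of $|\theta|$. It perturbs the greedy action in orthogonal directions, a form of exploration used by Deshpande and Montanari \cite{DM}. The size of the perturbation follows \eqref{optcontrol}. Put
\[
r=r(b),\qquad n=\Big\lfloor\frac T{2d}\Big\rfloor,\qquad \eta=\frac{2dr^2}T,\qquad
\alpha_j=\frac1\eta\int_{(j-1)\eta}^{j\eta}e_r(u)\,du .
\]
The policy runs $n$ cycles of $2d$ rounds and plays $0$ in the remaining rounds. Let $\nu_1$ be uniformly distributed on the unit sphere. In cycle $j$, complete the unit vector $\nu_j$ to an orthonormal basis $\nu_j,u_2,\dots,u_d$. Play $\nu_j$ twice and call the rewards $Y_1^\pm$. For $i=2,\dots,d$, play the two actions
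\[
\sqrt{1-\alpha_j}\,\nu_j\pm\sqrt{\alpha_j}\,u_i
\]
and call the rewards $Y_i^\pm$. Then set
\begin{equation}\label{Zj}
Z_j=\Big(\alpha_j(Y_1^++Y_1^-)+\sqrt{\alpha_j(1-\alpha_j)}\,(Y_1^+-Y_1^-)\Big)\nu_j
+\sqrt{\alpha_j}\sum_{i=2}^d(Y_i^+-Y_i^-)u_i ,
\end{equation}
and let $\nu_{j+1}$ be the unit vector in the direction of $Z_1+\dots+Z_j$.

\begin{theorem}\label{thm:upper}
For any $b>0$ and $\theta\ne0$, the policy $\pi_b$ satisfies
\[
R_T(\pi_b,\theta)\le\max\Big(\frac{|\theta|}b,\frac b{|\theta|}\Big)\,\sigma(d+2)\sqrt T\,\Psi\big(r(b)\big)+4d|\theta| .
\]
\end{theorem}

The leading term cannot be improved, even by a policy that knows $|\theta|$ up to a vanishing relative error. Consider the shell
\[
\Theta_d(B)=\big\{\theta\in\R^d:\ \big||\theta|-B\big|\le Bd^{-1/4}\big\}.
\]

\begin{theorem}\label{thm:lower}
For any $B>0$, with $r=r(B)$, we have
\[
\inf_\pi\sup_{\theta\in\Theta_d(B)}R_T(\pi,\theta)\ge
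\sigma d\sqrt T\,\Psi(r)\Big(1-C\Big(\frac{1+r}d\Big)^{1/4}\Big),
\]
where the infimum is over all policies.
\end{theorem}
Both theorems are proved in the Appendix.

\section{Extensions to other action sets}\label{sec:general}

\subsection{Ellipsoids}
Let $\cA=\{Ma:|a|\le1\}$ for an invertible matrix $M$. Since $\ip{Ma}\theta=\ip a{M^\top\theta}$, every result for the ball holds for $\cA$, with $|\theta|$ replaced by $|M^\top\theta|$.

\subsection{Sets with a smooth support function}
Now let $\cA$ be any compact set that spans $\R^d$, and let $h(\theta)=\max_{a\in\cA}\ip a\theta$. Fix a point $\theta_0$ near which $h$ is twice continuously differentiable, and put
\[
H=\nabla^2h(\theta_0),\qquad \Delta(a)=h(\theta_0)-\ip a{\theta_0}.
\]
We consider the local minimax regret
\[
\cR_T^{\rm loc}(\theta_0)=\inf_\pi\sup_{|\theta-\theta_0|\le\delta_T}R_T(\pi,\theta),
\]
where $\delta_T$ is any sequence such that $\delta_T\to0$ and $\liminf_T T^{1/5}\delta_T>0$. For a finite measure $\mu$ on $\cA$, let $V(\mu)=\int aa^\top\mu(da)$. Define
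\begin{equation}\label{K}
K(\theta_0)=\inf_\mu\Big\{\int\Delta\,d\mu+\frac12\tr\big(HV(\mu)^{-1}\big)\Big\},
\end{equation}
where $\mu$ runs over the measures for which $V(\mu)$ is invertible. The first term is the cost of exploring with the design $\mu$, and the second is the cost of acting on the resulting estimator. Allocation problems of a similar kind describe the logarithmic regret of bandits with finitely many actions; cf. \cite{GL,LS17}.

We write $\|\cdot\|_*$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the nuclear, Frobenius and operator norms. For a positive semidefinite matrix $\Lambda$, we put $|v|_\Lambda^2=v^\top\Lambda v$, and we call $\Lambda$ \emph{feasible} if $|a|_\Lambda^2\le\Delta(a)$ for all $a\in\cA$.

\begin{lemma}\label{lem:dual}
We have $K(\theta_0)=\max_\Lambda\sqrt2\,\|\Lambda^{1/2}H^{1/2}\|_*$, where the maximum is over all feasible $\Lambda$. Every feasible $\Lambda$ satisfies $\|\Lambda^{1/2}H^{1/2}\|_{\rm op}^2\le1/2$. In particular, $K(\theta_0)\le\operatorname{rank}H$.
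\end{lemma}

\begin{theorem}\label{thm:local}
With $K=K(\theta_0)$, we have
\[
K-9K^{3/4}\le\liminf_{T\to\infty}\frac{\cR_T^{\rm loc}(\theta_0)}{\sigma\sqrt T}
\le\limsup_{T\to\infty}\frac{\cR_T^{\rm loc}(\theta_0)}{\sigma\sqrt T}\le K .
\]
\end{theorem}
The proofs can be found in the Appendix. The remainder depends on $\cA$, $d$ and $\theta_0$ only through $K$. Hence, \eqref{K} gives the exact first-order constant along any sequence of problems with $K\to\infty$.

\begin{example}
Let $\cA$ be the unit ball, let $\theta_0\ne0$, and let $P$ be the orthogonal projector onto $\theta_0^\perp$. Then $H=P/|\theta_0|$, and $\Lambda=|\theta_0|P/2$ is feasible. By Lemma~\ref{lem:dual}, $K(\theta_0)=d-1$. This agrees with the limit of $\Psi$ at infinity.
\end{example}

\begin{example}
Let $u_1,\dots,u_d$ be an orthonormal basis and $\theta_0=u_1$. Add to the unit ball the actions $\pm Lu_i$, $i\ge2$, with $L\ge\sqrt2$. This does not change $h$ near $\theta_0$. The matrix $\Lambda=P/L^2$ and the design with mass $1$ at $u_1$ and mass $1/(\sqrt2L)$ at each $Lu_i$, $i\ge 2$, show that $K(\theta_0)=\sqrt2(d-1)/L$. Thus, the constant depends on actions that are far from optimal.
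\end{example}

\begin{example}
In the space of symmetric $p\times p$ matrices, let $\cA=\{vv^\top:|v|=1\}$, so that the mean reward is $v^\top\theta v$. Let $\theta_0$ have eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_p$. In its eigenbasis, second-order perturbation of $\lambda_1$ gives $\frac12|Z|_H^2=\sum_{i\ge2}Z_{1i}^2/(\lambda_1-\lambda_i)$. The form $|Z|_\Lambda^2=\sum_{i\ge2}(\lambda_1-\lambda_i)Z_{1i}^2$ is feasible because $\Delta(vv^\top)=\sum_{i\ge2}(\lambda_1-\lambda_i)v_i^2$. Hence, $K(\theta_0)=p-1$, whatever the eigenvalue gaps are.
\end{example}

\section{Asymptotic analysis. The exact constant}\label{sec:asymp}

We return to the unit ball. In this section, $d\to\infty$, and $T$, $B$ and $\sigma$ may depend on $d$. Set
\[
\bar\Psi(r)=\max_{0<\rho\le r}\Psi(\rho),\qquad c_*=\sup_{r>0}\Psi(r).
\]
Equations \eqref{Psi} and \eqref{zr} parametrize the graph of $\Psi$ by elementary functions of $z$. The value $z=4$ gives $\Psi>1.09$. Since $\Psi$ tends to 0 at zero and to 1 at infinity, the supremum $c_*$ is attained. Numerical maximization in $z$ gives
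\[
c_*\approx1.0935,\qquad\text{at } z\approx3.82,\quad r\approx16.7 .
\]
These decimal values are not used in the proofs.

\begin{theorem}\label{thm:main}
Assume that $d\to\infty$ and $B=o(\sigma\sqrt T)$. Then
\[
\cR_T(B)=(1+o(1))\,\sigma d\sqrt T\;\bar\Psi\Big(\frac{B\sqrt T}{\sigma d}\Big).
\]
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume that $r(B)\to r_\infty\in[0,\infty]$.

Let $r_\infty>0$. Then $\bar\Psi(r(B))$ tends to $\sup_{\rho<r_\infty}\Psi(\rho)>0$. The upper bound follows from Theorem~\ref{thm:adapt} below, since $dB=o(\sigma d\sqrt T)$. For the lower bound, fix $\rho<r_\infty$. For large $d$, the shell $\Theta_d(\rho\sigma d/\sqrt T)$ lies in the ball of radius $B$. Theorem~\ref{thm:lower} gives $\cR_T(B)\ge(1-o(1))\sigma d\sqrt T\,\Psi(\rho)$, and we take the supremum over $\rho$.

Let $r_\infty=0$. By \eqref{Psibounds}, the claim is that $\cR_T(B)\sim BT$. The policy $A_t\equiv0$ has regret at most $BT$. The lower bound follows from Theorem~\ref{thm:lower} with $B/(1+d^{-1/4})$ in place of $B$.
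\end{proof}

\begin{corollary}
Let $\sigma=B=1$. If $d\to\infty$ and $T/d^2\to\infty$, then
\[
\cR_T(1)=(c_*+o(1))\,d\sqrt T .
\]
\end{corollary}

The worst case occurs for norms of order $\sigma d/\sqrt T$, and it is about nine percent harder than the local problem at a fixed nonzero parameter. At $r\approx16.7$, the control \eqref{optcontrol} decreases from 1 to 0 during roughly the first fifth of the horizon. After that, the policy is greedy.

\begin{remark}
A restriction on $B$ is needed, because the regret contains an unavoidable term of order $dB$ when $T\ge d$; see \cite[Proposition 2.1]{ZHC}. We do not determine the constant when this term matters. For fixed $d$, our results give bounds but not the exact constant.
\end{remark}

\section{Adaptive policies}\label{sec:adapt}

The policy $\pi_b$ needs the norm of $\theta$. As in \cite{ZHC}, we estimate it first, in stages of doubling length. Here the estimator must have relative error $o(1)$ and must cost only $o(\sigma d\sqrt T)$. Both are possible because, in high dimension, the norm can be estimated long before the direction.

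Let $j_{\max}$ be the largest integer $j$ with $2^{j+1}d\le T$. For $j=0,\dots,j_{\max}$, put
\[
n_j=2^j,\qquad y_j=(T/n_j)^{1/8},\qquad \tau_j=48\sqrt d\,y_j^2 .
\]
In stage $j$, play each coordinate vector $n_j$ times, let $\tilde\theta_j$ be the vector of the $d$ average rewards, and compute
\[
\chi_j=n_j|\tilde\theta_j|^2/\sigma^2-d .
\]
At the first $j$ with $\chi_j\ge\tau_j$, stop and set $\hat b=\sigma\sqrt{\chi_j/n_j}$. Then run $\pi_{\hat b}$, designed for the horizon $T$, until the time is over. If there is no such $j$, play $0$ in the remaining rounds. We denote this policy by $\pi^{\rm ad}$.

\begin{theorem}\label{thm:adapt}
For any $d\ge2$, $T\ge1$ and $\theta\ne0$,
\[
R_T(\pi^{\rm ad},\theta)\le\sigma d\sqrt T\Big(\Psi\big(r(|\theta|)\big)+Cd^{-1/8}\Big)+Cd|\theta| .
\]
\end{theorem}
The proof is deferred to the Appendix. Combining this bound with Theorem~\ref{thm:lower} and \eqref{scaling}, we see that adaptation has no first-order cost.

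\begin{corollary}
Assume that $d\to\infty$, $B=o(\sigma\sqrt T)$, $\liminf r(B)>0$ and $r(B)=o(d)$. Then
\[
\sup_{\theta\in\Theta_d(B)}R_T(\pi^{\rm ad},\theta)
\sim\inf_\pi\sup_{\theta\in\Theta_d(B)}R_T(\pi,\theta)
\sim\sigma d\sqrt T\,\Psi\big(r(B)\big).
\]
\end{corollary}

\section*{Appendix}

Dividing $\theta$ and the rewards by $\sigma$, we assume throughout that $\sigma=1$. The value \eqref{K} is unchanged by this rescaling.

\begin{proof}[Proof of Lemma~\ref{lem:control}]
Put $U=r^2$. Take a control $e$ and define $z\ge0$ by $x(U)=z^2$. If $z=0$, then $J(e)=U$. Let $z>0$, write $\gamma=\gamma(z)$, define $\kappa$ by \eqref{optcontrol} with this $z$, and put $p(x)=\gamma(1+\kappa(x))/2$. On $[0,z^2]$ we have $q=\gamma^2(1-\kappa^2)$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
\sqrt{(1-e)q}\le p(1-e)+\frac q{4p}=\gamma-pe,
\end{equation}
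with equality if $e=2\kappa/(1+\kappa)$. The substitution $1+x=(1+z^2)\cos^2\psi$ turns $\kappa$ into $(\tan\psi)/z$ and yields
\begin{equation}\label{integrals}
\int_0^{z^2}\kappa\,dx=\frac{1+z^2}z\arctan z-1,\qquad
\int_0^{z^2}\frac{dx}\kappa=z(1+z^2)\arctan z+z^2 .
\end{equation}
Hence, $\int_0^Up(x(u))e(u)\,du=\int_0^{z^2}p\,dx=\gamma g(z)$. Integrating \eqref{amgm}, we get
\[
J(e)\ge\varphi(z):=U(1-\gamma(z))+\gamma(z)g(z),
\]
which also holds for $z=0$. By \eqref{Psi}, $\min\varphi=r\Psi(r)$.

Since $\gamma/\gamma'=z(1+z^2)$, differentiation gives
\[
\frac{\varphi'(z)}{\gamma'(z)}=g(z)+z(1+z^2)g'(z)-U=z^4+2z^2+\tfrac12z(1+z^2)\arctan z-U .
\]
The right-hand side increases from $-U$ to $\infty$, so $\varphi$ is minimized at the solution of \eqref{zr}. For this $z$, let $x$ solve $x'=2\kappa(x)/(1+\kappa(x))$ with $x(0)=0$. By \eqref{integrals}, it reaches $z^2$ at time
\[
\int_0^{z^2}\frac{1+\kappa}{2\kappa}\,dx=z^2+\tfrac12z(1+z^2)\arctan z<U,
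\]
and it stays there. Equality holds in \eqref{amgm} at all times, so $J(e_r)=r\Psi(r)$. The control $e_r$ is nonincreasing because $\kappa$ is.

As $r\to\infty$, we have $r\sim z^2$, $1-\gamma(z)\sim1/(2z^2)$ and $g(z)\sim z^2/2$. Therefore, $\Psi(r)\to1$. The bounds $r(1-r)\le\Psi(r)\le r$ follow from $0\le q(x(u))\le r^2$. Finally, let $X=x(U)$. Since $1-\sqrt{1-s}\ge s/2$ on $[0,1]$, every control satisfies
\[
J(e)\ge\frac12\max\Big\{X,\frac U{1+X}\Big\}\ge\frac{r^2}{2(1+r)},
\]
where the last step follows by considering the cases $X\ge r$ and $X<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given the past, the vector $Z_j$ in \eqref{Zj} has distribution $\cN(2\alpha_j\theta,2\alpha_jI)$. This law is deterministic, so
\[
Z_1+\dots+Z_j\sim\cN(2s_j\theta,2s_jI),\qquad s_j=\alpha_1+\dots+\alpha_j=x(j\eta)/\eta>0,
\]
where $x$ is the path of the control $e_r$ and $r=r(b)$.

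We use the classical identity $\E[Xf(|X|^2)]=m\,\E f(W)$, in which $X\sim\cN(m,I_d)$ and $W$ is a noncentral chi-square variable with $d+2$ degrees of freedom and noncentrality $|m|^2$; see \cite{Bock}. It is obtained by differentiating in $m$ the Poisson mixture representation of $\E f(|X|^2)$. Taking $f(w)=w^{-1/2}$ and applying Jensen's inequality, we find
\[
\E\frac{\ip Xm}{|X||m|}=|m|\,\E W^{-1/2}\ge\frac{|m|}{\sqrt{|m|^2+d+2}} .
\]
We apply this with $m=\sqrt{2s_j}\,\theta$. Since $\eta=2b^2/d$, it follows that
\[
\E\ip{\nu_{j+1}}\theta\ge|\theta|\sqrt{q(\lambda x(j\eta))},\qquad
\lambda=\frac{d|\theta|^2}{(d+2)b^2}.
\]

The actions of cycle $j$ sum to $(2+2(d-1)\sqrt{1-\alpha_j})\,\nu_j$. Thus, for $j\ge2$, the regret of this cycle is at most
\begin{equation}\label{cycle}
2d|\theta|\Big(1-\sqrt{(1-\alpha_j)\,q\big(\lambda x((j-1)\eta)\big)}\Big).
\end{equation}
The function $x(1-\sqrt{q(x)})=q(x)/(1+\sqrt{q(x)})$ is increasing. Writing $1-w\sqrt q=(1-w)+w(1-\sqrt q)$, we deduce that
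\[
1-w\sqrt{q(\lambda x)}\le\max(1,1/\lambda)\big(1-w\sqrt{q(x)}\big)\qquad\text{for }w\in[0,1].
\]
Also, for $u\in[(j-2)\eta,(j-1)\eta]$ we have $\alpha_j\le e_r(u)$ and $x((j-1)\eta)\ge x(u)$. The sum of \eqref{cycle} over $j=2,\dots,n$ is therefore at most
\[
\frac{2d|\theta|}\eta\max(1,1/\lambda)\,J(e_r)
=\frac{|\theta|}b\max(1,1/\lambda)\,d\sqrt T\,\Psi(r)
\le\max\Big(\frac{|\theta|}b,\frac b{|\theta|}\Big)(d+2)\sqrt T\,\Psi(r).
\]
The first cycle and the leftover rounds have total expected reward zero, and they take at most $4d$ rounds. They contribute at most $4d|\theta|$.
\end{proof}

\paragraph{A construction for the lower bounds.}
Fix a policy and draw $\theta$ from a nondegenerate prior $\cN(\theta_0,\Sigma_0)$. Fix an integer $k\ge1$ and an affine map $F:\R^d\to\R^d$. Split the rounds into at most $k$ consecutive blocks, each of length at most $\lceil T/k\rceil$. We enlarge the information available to the analysis as follows. At the start of each block, we compute the conditional mean $\bar m$ of $\theta$ given the past, including the earlier disclosures. We then disclose the exact value of $\ip{F(\bar m)}\theta$. The policy itself is not changed.

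Let $\mathcal G_t$ be generated by the internal randomness of the policy, the rewards before round $t$, and the disclosures made before round $t$. The action $A_t$ is $\mathcal G_t$-measurable. Denote by $m_t$ and $\Sigma_t$ the conditional mean and covariance of $\theta$ given $\mathcal G_t$. Let $\bar m_t$ be the vector $\bar m$ of the block containing $t$, and let $P_t$ be the orthogonal projector onto the orthogonal complement of $F(\bar m_1),\dots,F(\bar m_t)$. Its rank is at least $d-k$.

Every observation is a linear functional of $\theta$, with or without Gaussian noise, and the functional is determined by the past. Hence, the conditional law of $\theta$ is Gaussian, with
\begin{equation}\label{post}
\Sigma_t=(P_tS_tP_t)^+,\qquad S_t=\Sigma_0^{-1}+\sum_{s<t}A_sA_s^\top,
\end{equation}
where $^+$ denotes the pseudoinverse. The matrices $\Sigma_t$ are nonincreasing in $t$.

The successive conditional means form a martingale closed by $\theta$. For any positive semidefinite $H$, the quantity $\E|m_t-\bar m_t|_H^2$ is thus at most the expected squared increment of this martingale over the whole block. These increments are orthogonal, so their expected squares sum to at most $\tr(H\Sigma_0)$. Consequently, if $k\le T$,
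\begin{equation}\label{mart}
\sum_{t=1}^T\E|m_t-\bar m_t|_H^2\le\frac{2T}k\tr(H\Sigma_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\omega=(1+r)/d$ and $R_0=d\sqrt T\,\Psi(r)$. We may assume that $\omega$ is below a small absolute constant, since otherwise the bound is trivial for $C$ large enough. By \eqref{Psibounds},
\begin{equation}\label{BT}
R_0\le BT\le2(1+r)R_0 .
\end{equation}
As in \cite{RT}, we take an isotropic Gaussian prior. We use the above construction with
\[
\theta_0=0,\qquad\Sigma_0=\frac{B^2}dI,\qquad F(m)=m,\qquad k=\lceil d\sqrt\omega\,\rceil .
\]
Set $\varepsilon=\sqrt{2k/d}\le2\omega^{1/4}$, and
\[
\beta_t=\E|P_tA_t|^2,\qquad x_t=\frac{B^2}{d^2}\sum_{s<t}\beta_s,\qquad
Q_t=\frac{\E|m_t|^2}{B^2}=\frac{\E\tr(\Sigma_0-\Sigma_t)}{B^2}.
\]
The variance of $|\theta|$ is at most $B^2/d$, so $\E|\theta|\ge B(1-1/d)$. The Bayes regret $\bar R$ therefore satisfies
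\begin{equation}\label{bayes}
\bar R\ge\sum_{t=1}^T\big(B-\E\ip{A_t}{m_t}\big)-\frac{BT}d .
\end{equation}
We first show that
\begin{equation}\label{goal}
\bar R\ge R_0(1-C\omega^{1/4}).
\end{equation}
If $T<k$, then $\Sigma_0-\Sigma_t$ has rank at most $2k$, so that $Q_t\le\varepsilon^2$. In this case, $\bar R\ge BT(1-\varepsilon-1/d)$, and \eqref{goal} follows from \eqref{BT}. From now on, let $T\ge k$.

Since $P_t\bar m_t=0$ and $|A_t|\le1$,
\[
\ip{A_t}{m_t}\le\sqrt{1-|P_tA_t|^2}\,|m_t|+|P_tA_t|\,|m_t-\bar m_t| .
\]
By the Cauchy--Schwarz inequality and \eqref{mart} with $H=I$,
\begin{equation}\label{reward}
\sum_t\E\ip{A_t}{m_t}\le B\sum_t\sqrt{(1-\beta_t)Q_t}+B\Big(\frac{2T}k\sum_t\beta_t\Big)^{1/2}.
\end{equation}

Next, we bound $Q_t$. We have $|P_tA_s|\le|P_sA_s|$ for $s\le t$. Applying the inequality between the harmonic and arithmetic means to the nonzero eigenvalues in \eqref{post}, we get
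\[
\tr\Sigma_t\ge\frac{(d-k)^2}{\tr(P_tS_tP_t)}\ge\frac{(d-k)^2}{d^2/B^2+\sum_{s<t}|P_sA_s|^2}.
\]
Jensen's inequality gives $1-Q_t\ge(1-\varepsilon^2)/(1+x_t)$. Hence,
\[
Q_t\le\varepsilon^2+(1-\varepsilon^2)q(x_t)\le\big(\varepsilon+(1-\varepsilon)\sqrt{q(x_t)}\big)^2,
\]
where the second step uses $q\le\sqrt q$. It follows that
\begin{equation}\label{L}
\sum_t\Big(1-\sqrt{(1-\beta_t)Q_t}\Big)\ge(1-\varepsilon)L,\qquad
L:=\sum_t\Big(1-\sqrt{(1-\beta_t)q(x_t)}\Big).
\end{equation}

Divide $[0,r^2]$ into $T$ intervals of length $B^2/d^2$, and let $e$ be the control equal to $\beta_t$ on the $t$th interval. There we have $x(u)\ge x_t$. By Lemma~\ref{lem:control}, $B^2L/d^2\ge J(e)\ge r\Psi(r)$, that is, $BL\ge R_0$. Together with \eqref{BT}, this gives $T\le2(1+r)L$. We also have $\sum_t\beta_t\le2L$. Inserting these bounds and \eqref{reward}, \eqref{L} in \eqref{bayes}, we obtain
\[
\bar R\ge BL\Big(1-\varepsilon-\sqrt{\frac{8(1+r)}k}-2\omega\Big).
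\]
Since $(1+r)/k\le\sqrt\omega$, this proves \eqref{goal}.

It remains to restrict the prior to the shell, in the manner of Pinsker's lower bound \cite{Pinsker}. By Gaussian concentration, the prior probability of $\theta\notin\Theta_d(B)$ is at most $2\exp(-\sqrt d/C)\le C/d^2$. As $R_T(\pi,\theta)\le2T|\theta|$, the Cauchy--Schwarz inequality shows that this event contributes at most $CBT/d\le C\omega R_0$ to $\bar R$. The rest of $\bar R$ is at most $\sup_{\theta\in\Theta_d(B)}R_T(\pi,\theta)$.
\end{proof}

In the next two proofs, we put $a^*=\nabla h(\theta_0)$. For $\theta'$ near $\theta_0$, the vector $\nabla h(\theta')$ belongs to $\cA$ and is the unique maximizer of $\ip a{\theta'}$. Therefore,
\begin{equation}\label{bregman}
h(\theta)-\ip{\nabla h(\theta')}\theta
=h(\theta)-h(\theta')-\ip{\nabla h(\theta')}{\theta-\theta'}
=\tfrac12|\theta-\theta'|_H^2+o(|\theta-\theta'|^2)
\end{equation}
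as $\theta,\theta'\to\theta_0$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
We use the inequality $\|XY\|_*\le\|X\|_F\|Y\|_F$. If $\Lambda$ is feasible and $V=V(\mu)$ is invertible, then
\[
\int\Delta\,d\mu+\tfrac12\tr(HV^{-1})\ge\|\Lambda^{1/2}V^{1/2}\|_F^2+\tfrac12\|V^{-1/2}H^{1/2}\|_F^2
\ge\sqrt2\,\|\Lambda^{1/2}H^{1/2}\|_* .
\]

For the reverse inequality, replace $\Delta$ by $\Delta+\varepsilon$ and $H$ by $H_\varepsilon=H+\varepsilon I$ in \eqref{K}. On a sublevel set of the new objective, the mass of $\mu$ is bounded from above and $V(\mu)$ is bounded from below. By weak compactness, there is a minimizer $\mu$. Put $V=V(\mu)$ and $\Lambda_\varepsilon=\frac12V^{-1}H_\varepsilon V^{-1}$. Adding a small point mass at $a$ shows that $|a|^2_{\Lambda_\varepsilon}\le\Delta(a)+\varepsilon$ for all $a\in\cA$. Rescaling $\mu$ shows that the two terms of the objective are equal. Hence,
\[
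K(\theta_0)\le\tr(H_\varepsilon V^{-1})=\sqrt2\,\|\Lambda_\varepsilon^{1/2}H_\varepsilon^{1/2}\|_*,
\]
where we used $2H_\varepsilon^{1/2}\Lambda_\varepsilon H_\varepsilon^{1/2}=(H_\varepsilon^{1/2}V^{-1}H_\varepsilon^{1/2})^2$. Since $\cA$ spans $\R^d$, the matrices $\Lambda_\varepsilon$ stay bounded as $\varepsilon\to0$. Any limit point is feasible and attains the maximum.

Finally, let $\Lambda$ be feasible. Then $\Lambda a^*=0$, because $\Delta(a^*)=0$. Apply feasibility to $a=\nabla h(\theta_0+z)=a^*+Hz+o(|z|)$. By \eqref{bregman}, this gives $|Hz|_\Lambda^2\le\frac12|z|_H^2$ for all $z$, which is the bound on the operator norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Upper bound.} Fix $\mu$ in \eqref{K}. By Carath\'eodory's theorem, we may assume that it has finite support. Play each point $a$ of the support $\lceil\sqrt T\mu(\{a\})\rceil$ times, compute the least squares estimator $\hat\theta$, and then play a maximizer of $\ip a{\hat\theta}$ until the end. Uniformly over $|\theta-\theta_0|\le\delta_T$, the first phase costs $\sqrt T(\int\Delta\,d\mu+o(1))$. The vector $\hat\theta-\theta$ is centered Gaussian with covariance at most $V(\mu)^{-1}/\sqrt T$, so its norm exceeds $T^{-1/5}$ with probability $o(1/T)$. By \eqref{bregman}, the second phase costs at most $\sqrt T(\frac12\tr(HV(\mu)^{-1})+o(1))$. We conclude by taking the infimum over $\mu$.

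\smallskip
\emph{Lower bound.} We may assume that $K\ge1$. Let $\Lambda$ attain the maximum in Lemma~\ref{lem:dual}. Constants in $O(\cdot)$ may depend on $\cA$ and $\theta_0$ but not on $T$ or the policy. Write
\[
h(\theta_0+z)=h(\theta_0)+\ip{a^*}z+\tfrac12|z|_H^2+\varrho(z).
\]
Since $h$ is Lipschitz and $\varrho(z)=o(|z|^2)$, for each $\varepsilon\in(0,1)$ we have $|\varrho(z)|\le\varepsilon|z|^2+C_\varepsilon|z|^4$ for all $z$. Put $\Delta_z(a)=h(\theta_0+z)-\ip a{\theta_0+z}\ge0$. We claim that, for a suitable $C_\varepsilon$,
\begin{equation}\label{gap}
\Delta_z(a)\ge(1-\varepsilon)|a-a^*-Hz|_\Lambda^2-\varepsilon|z|^2-C_\varepsilon|z|^4
\qquad\text{for all }a\in\cA,\ z\in\R^d .
\end{equation}
Because of the last term, it is enough to consider small $z$. Let $y=a-a^*$ and $v=y-Hz$. Then
\[
\Delta_z(a)=\Delta(a)-\ip yz+\tfrac12|z|_H^2+\varrho(z).
\]
The inequality $\Delta_{sy}(a)\ge0$, for a small fixed $s>0$, shows that $|y|^2=O(\Delta(a))$. Also, $|y|_\Lambda^2\le\Delta(a)$, since $\Lambda a^*=0$. We distinguish two cases, using a large constant $N$.

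If $|y|>N|z|$, convexity of $h$ gives $\Delta_z(a)\ge\Delta(a)-|y||z|\ge(1-O(1/N))\Delta(a)$. On the other hand, $|v|_\Lambda\le(1+O(1/N))\sqrt{\Delta(a)}$. So \eqref{gap} holds once $N=N(\varepsilon)$ is large.

If $|y|\le N|z|$, put $w=2\Lambda v$, so that $|w|=O(N|z|)$. Lemma~\ref{lem:dual} gives $\frac12|w|_H^2\le|v|_\Lambda^2$. Hence,
\[
\Delta_z(a)\ge\Delta_z(a)-\Delta_{z+w}(a)=\ip vw-\tfrac12|w|_H^2+\varrho(z)-\varrho(z+w)\ge|v|_\Lambda^2-o(|z|^2),
\]
uniformly in $a$. This proves \eqref{gap}.

Choose $\mu$ for which the objective in \eqref{K} is at most $2K$, and let $\zeta=K^{-1/4}$. We use the disclosure construction with
\[
\Sigma_0=\frac{V(\mu)^{-1}}{\zeta\sqrt T},\qquad F(m)=a^*+H(m-\theta_0),\qquad k=\lceil K^{3/4}\rceil .
\]
By the choice of $\mu$ and the feasibility of $\Lambda$,
\begin{equation}\label{prior}
\tr(\Lambda\Sigma_0^{-1})\le2\zeta K\sqrt T,\qquad \tr(H\Sigma_0)\le\frac{4K}{\zeta\sqrt T}.
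\end{equation}
The second and fourth moments of $|\theta-\theta_0|$ are $O(T^{-1/2})$ and $O(T^{-1})$. By Jensen's inequality, the same holds for $|m_t-\theta_0|$. The Bayes regret of round $t$ equals
\[
\E[h(\theta)-h(m_t)]+\E\Delta_{m_t-\theta_0}(A_t).
\]
We apply the expansion of $h$ to the first term and \eqref{gap} to the second. The total Bayes regret then satisfies
\begin{equation}\label{D}
\bar R\ge(1-\varepsilon)D-O(\varepsilon\sqrt T)-O(C_\varepsilon),\qquad
D:=\sum_{t=1}^T\E\Big[|A_t-F(m_t)|_\Lambda^2+\tfrac12\tr(H\Sigma_t)\Big].
\end{equation}

Let $v_t=A_t-F(\bar m_t)$. By Young's inequality and Lemma~\ref{lem:dual},
\[
|A_t-F(m_t)|_\Lambda^2\ge(1-\zeta)|v_t|_\Lambda^2-\frac1\zeta|H(m_t-\bar m_t)|_\Lambda^2
\ge(1-\zeta)|v_t|_\Lambda^2-\frac1{2\zeta}|m_t-\bar m_t|_H^2 .
\]
Put $S=\Sigma_0^{-1}+\sum_{t<T}v_tv_t^\top$. Using $\Sigma_t\succeq\Sigma_T$, \eqref{mart} and \eqref{prior}, we get, for $T\ge k$,
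\begin{equation}\label{D2}
D\ge(1-\zeta)\,\E\Big[\tr(\Lambda S)+\frac T2\tr(H\Sigma_T)\Big]-2\zeta K\sqrt T-\frac{4K\sqrt T}{\zeta^2k}.
\end{equation}
Since $P_TA_t=P_Tv_t$ for $t\le T$, formula \eqref{post} gives $\Sigma_T=(P_TSP_T)^+$. Therefore, $\Sigma_TS\Sigma_T=\Sigma_T$, and $\Pi=S^{1/2}\Sigma_TS^{1/2}$ is an orthogonal projector of rank at least $d-k$. It follows that
\[
\tr(\Lambda S)+\frac T2\tr(H\Sigma_T)
=\|\Lambda^{1/2}S^{1/2}\|_F^2+\frac T2\|\Pi S^{-1/2}H^{1/2}\|_F^2
\ge\sqrt{2T}\,\big\|\Lambda^{1/2}S^{1/2}\Pi S^{-1/2}H^{1/2}\big\|_* .
\]
The last matrix differs from $\Lambda^{1/2}H^{1/2}$ by a matrix of rank at most $k$. By Weyl's inequality, its $i$th singular value is at least the $(i+k)$th singular value of $\Lambda^{1/2}H^{1/2}$. By Lemma~\ref{lem:dual}, the singular values of $\Lambda^{1/2}H^{1/2}$ are at most $1/\sqrt2$ and sum to $K/\sqrt2$. Thus, the last display is at least $\sqrt T(K-k)$. Now \eqref{D2} yields
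\[
\frac D{\sqrt T}\ge K-\zeta K-k-2\zeta K-\frac{4K}{\zeta^2k}\ge K-9K^{3/4}.
\]

Finally, the prior probability of $|\theta-\theta_0|>\delta_T$ decays faster than any power of $T$, so this event contributes $o(1)$ to $\bar R$. We let $T\to\infty$ and then $\varepsilon\to0$ in \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
The regret of a round lies between 0 and $2|\theta|$, so we may assume that $T\ge2d$. It is convenient to generate the data of all stages in advance, independently of the noise used by $\pi_{\hat b}$. Put $\lambda_j=n_j|\theta|^2$ and $\varepsilon=d^{-1/8}/4$, and note that $y_j\ge d^{1/8}$.

The variable $\chi_j+d$ is noncentral chi-square with $d$ degrees of freedom and noncentrality $\lambda_j$. By \cite[Lemma 8.1]{Birge}, with probability at least $1-2e^{-y_j}$,
\[
|\chi_j-\lambda_j|\le2\sqrt{(d+2\lambda_j)y_j}+2y_j .
\]
The right-hand side is at most $\varepsilon\lambda_j+2y_j/\varepsilon+2\sqrt{dy_j}+2y_j\le\varepsilon\lambda_j+12d^{3/8}y_j^2$. Thus, with the same probability,
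\begin{equation}\label{good}
|\chi_j-\lambda_j|\le\varepsilon(\lambda_j+\tau_j).
\end{equation}

Let $\ell$ be the first index with $\lambda_\ell>2\tau_\ell$, and let $\ell=j_{\max}$ if there is none. This index is deterministic. If $\ell\ge1$, then $\lambda_{\ell-1}\le2\tau_{\ell-1}$, so
\[
n_{\ell-1}|\theta|\le\sqrt{2\tau_{\ell-1}n_{\ell-1}}\le10\sqrt T\,d^{1/4}y_{\ell-1}^{-3}\le10\sqrt T\,d^{-1/8}.
\]
If $\ell=0$, then $n_\ell=1$. In both cases,
\begin{equation}\label{cost}
dn_\ell|\theta|\le20\,d^{7/8}\sqrt T+d|\theta| .
\end{equation}

Let $\mathcal E$ be the event that \eqref{good} holds for all $j\le\ell$. Since $y_j=2^{(\ell-j)/8}y_\ell$ and $y_\ell\ge1$, its complement has probability at most $Ce^{-y_\ell}$. The contribution of the complement to the regret is at most
\[
CT|\theta|e^{-y_\ell}=Cn_\ell|\theta|\,y_\ell^8e^{-y_\ell}\le Cn_\ell|\theta| .
\]

On $\mathcal E$, the inequality $\lambda_\ell>2\tau_\ell$ implies $\chi_\ell\ge\tau_\ell$. So no stage after the $\ell$th is played, and the stages cost at most $4dn_\ell|\theta|$. If the test never stops, then $\ell=j_{\max}$ and $T<4dn_\ell$, so the total regret is at most $8dn_\ell|\theta|$. Suppose that it stops at stage $j$. Then $\chi_j\ge\tau_j$, and \eqref{good} gives $|\chi_j-\lambda_j|\le\varepsilon(\lambda_j+\chi_j)$. Hence,
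\[
\max\Big(\frac{|\theta|}{\hat b},\frac{\hat b}{|\theta|}\Big)^2\le\frac{1+\varepsilon}{1-\varepsilon}\le1+3\varepsilon .
\]
By Theorem~\ref{thm:upper} and \eqref{scaling}, the conditional regret of the remaining rounds is at most
\[
(1+3\varepsilon)(d+2)\sqrt T\,\Psi\big(r(|\theta|)\big)+4d|\theta| .
\]
The theorem follows by adding these contributions and using \eqref{cost} and the boundedness of $\Psi$.
\end{proof}

\end{document}
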